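\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defn}{Definition}[section]

\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\covol}{covol}
\DeclareMathOperator{\SL}{SL}
\newcommand{\acts}{\curvearrowright}
\newcommand{\e}{\varepsilon}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Rel}{\mathcal{R}}
\newcommand{\tnu}{\widetilde{\nu}}

\title{A short proof of the double recurrence criterion\\ for fixed price one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

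\maketitle

\begin{abstract}
Let $G$ be a locally compact second countable unimodular group with a closed, noncompact, amenable, unimodular subgroup $A$ such that $G$ acts conservatively on $(G/A)^2$. Mellick proved that $G$ has fixed price one. We give a short proof that uses no weak limits, no comparison of costs between actions, and no hyperfiniteness. A double count shows that thickened F{\o}lner sets of $A$ satisfy Slutsky's product-neighbourhood condition. We then use this condition to construct a cheap graphing directly in any essentially free probability measure preserving action. Compact generation is not assumed. As an application, every product of two noncompact locally compact second countable unimodular groups has fixed price one.
\end{abstract}

\section{Introduction}

The \emph{cost} of a probability measure preserving (pmp) action is the least average number of edges per point needed to connect its orbits. The notion is due to Levitt \cite{Lev95}, and its theory was built by Gaboriau \cite{Gab00}. It extends to locally compact second countable unimodular (lcscu) groups through cross-sections \cite{KPV15,Car23} or, equivalently, through point processes \cite{AM22}. A group has \emph{fixed price one} if each of its essentially free pmp actions has cost one.

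One of Gaboriau's criteria gives fixed price one for a countable group with an amenable subgroup that meets each of its conjugates in an infinite set. Following work of Fr\k{a}czyk, Mellick and Wilkens on higher rank Lie groups \cite{FMW23}, Mellick found a locally compact counterpart, phrased in terms of recurrence.

\begin{defn}
A measure preserving action $G \acts (\Omega, m)$ is \emph{conservative} if, whenever $W \subseteq \Omega$ has positive measure, the set $\{\gamma \in G \mid \gamma w \in W\}$ has noncompact closure for almost every $w \in W$.
\end{defn}

Our purpose is to give a simpler proof of his theorem:

\begin{thm}[{\cite[Theorem 1.1]{Mel23}}]\label{main}
Let $G$ be an lcscu group, and let $A < G$ be closed, noncompact, amenable and unimodular. If $G \acts (G/A)^2$ is conservative, then $G$ has fixed price one.
\end{thm}

The proof passes through a condition introduced by Slutsky \cite{Slu26}. Write $\lambda$ for Haar measure on $G$.

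\begin{defn}
The group $G$ satisfies the \emph{product-neighbourhood condition} if for every compact $S \subseteq G$ and every $\delta > 0$ there is a compact $F \subseteq G$ of positive measure with
\[
	\lambda(F^{-1} S F) \leq \delta\, \lambda(F)^2.
\]
\end{defn}

\begin{thm}\label{criterion}
A noncompact lcscu group satisfying the product-neighbourhood condition has fixed price one.
\end{thm}

For compactly generated groups this is due to Slutsky \cite[Theorem 1.3]{Slu26}. We prove it from scratch in the generality that Theorem \ref{main} requires. As an application we obtain:

\begin{thm}\label{products}
If $G_1$ and $G_2$ are noncompact lcscu groups, then $G_1 \times G_2$ has fixed price one.
\end{thm}

This contains the product theorem \cite[Theorem 1.2]{Mel23}. It was proved for countable groups by Khezeli \cite{Khe25}, who also announced joint work on the locally compact case, and for compactly generated groups by Slutsky \cite[Corollary 1.7]{Slu26}.

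We now compare our argument with the earlier ones. The proof of Theorem \ref{main} in \cite{Mel23} realises a free action as a point process, shows that it weakly factors onto a Cox process supported on cosets of $A$, and connects each coset using the Ornstein--Weiss theorem. It relies on the theorems that a free process weakly factors onto its IID marking, that weak factoring is transitive, and that cost is monotone under weak factoring \cite{AM22,FMW23}. Bevilacqua and Bowen \cite{BB25} generalise the theorem for countable groups, by way of weak containment for infinite measure preserving actions.

Slutsky's approach is more direct. He contracts a graph on the Poisson process onto a sparse random set of anchors, and then invokes the theorem of Ab\'ert and Mellick that Poisson processes have maximal cost. In this way he recovers Gaboriau's criterion for finitely generated groups \cite[Corollary 1.2]{Slu26} and the higher rank examples. The hypothesis of Theorem \ref{main} is not treated there for nondiscrete groups.

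The proof below needs none of these theorems on weak factoring, maximal cost or hyperfiniteness. It has two steps:
\begin{enumerate}
	\item Conservativity provides an integrable function on $G$ with infinite integral over \emph{every} double coset of $A$. One application of Fubini's theorem to a F{\o}lner set then gives the product-neighbourhood condition.
	\item The anchors can be placed in the given action itself, because they only need to look Poisson in windows of one fixed size. Contracting onto them repeatedly gives a graphing of cost close to one.
\end{enumerate}
The outside inputs, all classical, are listed in Section \ref{background}.

Several ideas are borrowed. The first step combines Hopf's integral test for conservativity with a continuous form of the count behind Ruzsa's triangle inequality, which Slutsky uses in the discrete case. In the second step the contraction onto anchors is Slutsky's. Simulating independence by randomising over the colours of a Borel colouring is the idea behind the Ab\'ert--Weiss theorem \cite{AW13} and its analogue in \cite{AM22}. The iteration is a relative of the increasing union arguments of Gaboriau and of Tucker-Drob \cite{TD12}.

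\textbf{Outline of paper}: Section \ref{background} fixes notation and states the facts we quote. Sections \ref{recurrence} and \ref{costone} carry out the two steps, and together prove Theorem \ref{main}. Section \ref{applications} contains the applications and is not needed for that proof.

\section{Background}\label{background}

Throughout, $G$ is a noncompact lcscu group with identity $e$. It is allowed to be discrete.

\subsection{Haar measure and amenability}

If $A < G$ is closed and unimodular, with Haar measure $\lambda_A$, then $G/A$ has an invariant Radon measure $\lambda_{G/A}$ satisfying Weil's formula
\begin{equation}\label{weil}
	\lambda(B) = \int_{G/A} \lambda_A(A \cap g^{-1}B)\, d\lambda_{G/A}(gA) \qquad \text{for Borel } B \subseteq G.
\end{equation}
In particular null sets of $G/A$ pull back to null sets of $G$, and likewise for $(G/A)^2$ and $G^2$.

We use amenability in the form of \emph{Leptin's condition} \cite{EG67}. A locally compact group $A$ is amenable if and only if for every compact $Q \subseteq A$ and $\eta > 0$ there is a compact $\Phi \subseteq A$ of positive measure with $\lambda_A(Q\Phi) \leq (1+\eta)\lambda_A(\Phi)$.

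\subsection{Poisson processes}

We regard a Poisson process $P$ with mean measure $m$ as a random set, forgetting multiplicities if $m$ has atoms. Restrictions and measure preserving images of Poisson processes are Poisson. For Borel sets $B$ of points and $W$ of pairs of points,
\begin{equation}\label{poisson}
	\PP[P \cap B = \varnothing] = \exp(-m(B)), \qquad
	\EE\big[\#(W \cap P^2)\big] \leq m(\{g \mid (g,g) \in W\}) + (m \otimes m)(W).
\end{equation}
See \cite[Chapters 3--5]{LP18}.

\subsection{Cross-sections and cost}

Let $G \acts (X, \mu)$ be an essentially free pmp action on a standard probability space. We write it on the right, so $xg$ means $g^{-1}x$. By \cite[Theorem 4.2 and Proposition 4.3]{KPV15}, after discarding an invariant null set the action is free and has a \emph{cocompact cross-section}. This is a Borel set $Y \subseteq X$ for which there are compact identity neighbourhoods $U, K \subseteq G$ such that $(y,u) \mapsto yu$ is injective on $Y \times U$ and $X = YK$. The restriction $\Rel$ of the orbit relation to $Y$ is a countable Borel equivalence relation, and it preserves a canonical probability measure $\nu$ on $Y$. That is, the measure
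\[
	\tnu(E) = \int_Y \#\{y' \mid (y,y') \in E\}\, d\nu(y), \qquad E \subseteq \Rel \text{ Borel},
\]
is invariant under $(y,y') \mapsto (y',y)$.

\begin{defn}
The \emph{cost} of $\Rel$ is the infimum of $\tnu(E)$ over Borel sets $E \subseteq \Rel$ that generate $\Rel$ as an equivalence relation. The cost of the action is given by
\[
	\cost(G \acts X) - 1 = \frac{\cost(\Rel) - 1}{\covol(Y)},
\]
where $\covol(Y) = \lambda(U)/\mu(YU)$.
\end{defn}

This does not depend on $Y$, and it agrees with the point process definition used in \cite{Mel23}; see \cite{Car23,AM22}. Since $X = YK$ and $G$ is noncompact, all $\Rel$-classes are infinite, which implies $\cost(\Rel) \geq 1$ \cite{Lev95,Gab00}. So we only have to prove upper bounds.

For $x \in X$, the sets $gU$ with $xg \in Y$ are pairwise disjoint. Hence for compact $S \subseteq G$,
\begin{equation}\label{degree}
	\#(Y \cap xS) \leq N_S := \lambda(SU)/\lambda(U).
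\end{equation}

All choices below are made from countable sets, and all images are taken under countable-to-one maps. They are therefore Borel by the Lusin--Novikov theorem \cite[Theorem 18.10]{Kec95}. In particular we can fix Borel maps $\pi \colon X \to Y$ and $\kappa \colon X \to K$ with
\[
	x = \pi(x)\kappa(x) \qquad \text{for all } x \in X.
\]

\section{Double recurrence implies the product-neighbourhood condition}\label{recurrence}

\begin{thm}\label{folner}
If $A < G$ is as in Theorem \ref{main}, then $G$ satisfies the product-neighbourhood condition.
\end{thm}

For a Borel function $f \geq 0$ on $G$ and a Borel set $Q \subseteq A$, put
\[
	f^Q(g) = \int_Q \int_Q f(agb^{-1})\, d\lambda_A(a)\, d\lambda_A(b).
\]
As $A$ is unimodular, $f^{Qa_0}$ and $f^Q$ integrate over sets of equal measure for $a_0 \in A$, and $f^A$ is constant on each double coset $AgA$. As $G$ is unimodular, $\int f^Q\, d\lambda = \lambda_A(Q)^2 \int f\, d\lambda$.

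\begin{lem}\label{hopf}
There is an integrable, lower semicontinuous $f \geq 0$ on $G$ such that $f^A(g) = \infty$ for every $g \in G$.
\end{lem}

\begin{proof}
Let $f_0$ be a continuous, strictly positive, integrable function on $G$. We first show that $f_0^A = \infty$ almost everywhere.

Apply conservativity to the images in $(G/A)^2$ of the sets $B \times B$, where $B$ runs through a compact exhaustion of $G$. For almost every $(u,v) \in G^2$ we obtain a compact set $B$, a sequence $\gamma_j \to \infty$ in $G$, and elements $a_j, b_j \in A$ such that $\gamma_j u a_j^{-1}$ and $\gamma_j v b_j^{-1}$ lie in $B$. Then $a_j \to \infty$ and
\[
	a_j\, u^{-1}v\, b_j^{-1} \in B^{-1}B.
\]
Let $V$ be a compact identity neighbourhood in $A$, and pass to a subsequence along which the sets $Va_j$ are disjoint. The rectangles $Va_j \times Vb_j$ are then disjoint and have measure $\lambda_A(V)^2$. On each of them, $f_0(a u^{-1}v b^{-1})$ is at least the minimum of $f_0$ on the compact set $VB^{-1}BV^{-1}$. So $f_0^A(u^{-1}v) = \infty$ for almost every $(u,v)$, and by Fubini the set $\mathcal{N} = \{f_0^A < \infty\}$ is null.

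Choose an open set $O \supseteq \mathcal{N}$ of finite measure and let $f = f_0 + \one_O$. If $g \notin \mathcal{N}$ then $f^A(g) \geq f_0^A(g) = \infty$. If $g \in \mathcal{N}$ then $AgA \subseteq \mathcal{N} \subseteq O$, so $f^A(g) \geq \lambda_A(A)^2$, which is infinite because $A$ is noncompact.
\end{proof}

\begin{proof}[Proof of Theorem \ref{folner}]
Let $S \subseteq G$ be compact and $M > 0$. Fix a compact identity neighbourhood $L \subseteq G$, and take $f$ from Lemma \ref{hopf}. The sets $\{f^Q > M\}$ are open by Fatou's lemma, and they increase to $G$ as $Q$ runs through a compact exhaustion of $A$. Hence there is a compact $Q \subseteq A$ with $f^Q > M$ on the compact set $L^{-1}SL$.

By Leptin's condition, choose a compact $\Phi \subseteq A$ of positive measure with $\lambda_A(Q\Phi) \leq 2\lambda_A(\Phi)$. Put $F = L\Phi$. Each $g \in F^{-1}SF$ has the form $a_0^{-1} \ell b_0$ with $a_0, b_0 \in \Phi$ and $\ell \in L^{-1}SL$, and so
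\[
	f^{Q\Phi}(g) \geq \int_{Qb_0}\int_{Qa_0} f(a a_0^{-1}\, \ell\, b_0 b^{-1})\, d\lambda_A(a)\, d\lambda_A(b) = f^Q(\ell) > M.
\]
Integrating over $g$ gives
\[
	M \lambda(F^{-1}SF) \leq \lambda_A(Q\Phi)^2 \int f\, d\lambda \leq 4 \lambda_A(\Phi)^2 \int f\, d\lambda.
\]
On the other hand $A \cap g^{-1}F \supseteq \Phi$ for $g \in L$, so \eqref{weil} gives $\lambda(F) \geq \lambda_{G/A}(LA)\, \lambda_A(\Phi) > 0$. Therefore
\[
	\frac{\lambda(F^{-1}SF)}{\lambda(F)^2} \leq \frac{4 \int f\, d\lambda}{M\, \lambda_{G/A}(LA)^2},
\]
and $M$ was arbitrary.
\end{proof}

\section{Cost one from the product-neighbourhood condition}\label{costone}

\subsection{Proof outline}

Fix an essentially free pmp action of $G$, with $Y$, $\Rel$, $\nu$, $K$, $\pi$ and $\kappa$ as in Section \ref{background}. The idea is to attach each point of $Y$ to an anchor, using one edge per point, in such a way that very few edges are needed between the anchors.

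\begin{defn}
For compact $S \subseteq G$ let $\Rel_S = \{(y,y') \in Y^2 \mid y' \in yS\}$. A Borel subset of $\Rel$ is \emph{bounded} if it lies in some $\Rel_S$. A Borel map $p \colon Y \to Y$ is \emph{bounded} if its graph is. For $E \subseteq \Rel$ we write
\[
	p(E) = \{(p(y), p(y')) \mid (y,y') \in E\}.
\]
\end{defn}

Compositions of bounded maps are bounded, and if $p$ and $E$ are bounded then so is $p(E)$. Note that loops $(y,y)$ are counted by $\tnu$. The first proposition below supplies the anchors, and is used to prove the second.

\begin{prop}[Local independence]\label{local}
Let $C \subseteq G$ be compact and $t > 0$. There is a random Borel set $Z \subseteq X$ such that for every $x \in X$, the set $\{g \in C \mid xg \in Z\}$ is finite and is a Poisson process on $C$ with mean measure $t\lambda$.
\end{prop}

Here a \emph{random Borel set} is a Borel subset of $\Omega \times X$, for a standard probability space $\Omega$.

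\begin{prop}[Contraction]\label{contraction}
Suppose $G$ satisfies the product-neighbourhood condition. For every bounded $E \subseteq \Rel$ and every $\e > 0$ there is a bounded map $p$ with $\tnu(p(E)) < \e$.
\end{prop}

We first deduce the theorems.

\begin{proof}[Proof of Theorem \ref{criterion}]
Let $\e > 0$, and let $S_1, S_2, \ldots$ be compact sets containing $e$ whose union is $G$. Let $q_0$ be the identity map of $Y$. Given a bounded map $q_{n-1}$, apply Proposition \ref{contraction} to $q_{n-1}(\Rel_{S_n})$. This gives a bounded map $p_n$ such that $q_n = p_n \circ q_{n-1}$ satisfies
\[
	\tnu(q_n(\Rel_{S_n})) < 2^{-n}\e.
\]
The set $q_n(\Rel_{S_n})$ contains a loop at each point of $q_n(Y)$, so $\nu(q_n(Y)) < 2^{-n}\e$ as well. Now put
\[
	E = \bigcup_{n \geq 1} \Big( q_n(\Rel_{S_n}) \cup \{(w, p_n(w)) \mid w \in q_{n-1}(Y)\} \Big).
\]
Any $(y,y') \in \Rel$ lies in some $\Rel_{S_n}$, and then
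\[
	y,\ q_1(y),\ \ldots,\ q_n(y),\ q_n(y'),\ \ldots,\ q_1(y'),\ y'
\]
is a path in $E$, ignoring orientation. So $E$ generates $\Rel$. Finally,
\[
	\tnu(E) \leq \e + \sum_{n \geq 0} \nu(q_n(Y)) \leq 1 + 2\e. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Combine Theorems \ref{folner} and \ref{criterion}.
\end{proof}

\subsection{Proof of local independence}

\begin{proof}[Proof of Proposition \ref{local}]
Call distinct $y, y' \in Y$ \emph{neighbours} if $y' \in yKC^{-1}CK^{-1}$. This relation is symmetric, and each point has finitely many neighbours by \eqref{degree}. So there is a Borel colouring $c \colon Y \to \NN$ in which neighbours get different colours \cite{KST99}. Explicitly, enumerate a countable algebra of Borel sets that separates points, and let $c(y)$ be the index of the first set containing $y$ and none of its neighbours. Define
\[
	\psi \colon X \to \NN \times G, \qquad \psi(x) = (c(\pi(x)), \kappa(x)).
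\]
Give $\NN \times G$ the product $m$ of counting measure and $\lambda$. Let $\Pi$ be a Poisson process on $\NN \times G$ with mean measure $tm$, and put $Z = \psi^{-1}(\Pi)$.

Fix $x \in X$, and partition $C$ into the pieces $C_y = \{g \in C \mid \pi(xg) = y\}$. If $C_y$ is nonempty then $y = xg_y$ for some $g_y \in CK^{-1}$. Hence there are finitely many nonempty pieces, and the corresponding points $y$ are pairwise neighbours. For $g \in C_y$ we have
\[
	\psi(xg) = (c(y), g_y^{-1}g).
\]
Thus $g \mapsto \psi(xg)$ translates the different pieces into different copies of $G$. It is therefore a measure preserving bijection from $(C, \lambda)$ onto a relatively compact Borel subset of $(\NN \times G, m)$. The preimage of $\Pi$ under it is finite and Poisson with mean measure $t\lambda$, as required.
\end{proof}

\subsection{Proof of contraction}

\begin{proof}[Proof of Proposition \ref{contraction}]
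We may assume $E = \Rel_S$, where $S$ is compact and symmetric and contains $e$. Choose first $\tau > 0$ and then $\delta > 0$ so that
\begin{equation}\label{constants}
	2N_S \exp(-\tau) + \lambda(K)(\tau + \tau^2)\delta < \e.
\end{equation}
Choose a compact $F$ of positive measure such that $D = F^{-1}SF$ satisfies $\lambda(D) \leq \delta\lambda(F)^2$, and put $t = \tau/\lambda(F)$. Since $D$ contains a translate of $F$, we have $\lambda(F) \leq \lambda(D)$. Hence
\[
	t \leq \tau\delta \qquad \text{and} \qquad t^2\lambda(D) \leq \tau^2\delta.
\]

Take $Z$ from Proposition \ref{local} with this $t$ and with $C = F \cup K \cup KD$. Define
\[
	Y_0 = \{y \in Y \mid yF \cap Z = \varnothing\}, \qquad
	\xi(w) = \#\{(g,g') \mid g \in K,\ g' \in gD,\ wg \in Z,\ wg' \in Z\} \quad (w \in Y).
\]
By \eqref{poisson}, every $w \in Y$ satisfies
\[
	\PP[w \in Y_0] = \exp(-\tau), \qquad \EE[\xi(w)] \leq t\lambda(K) + t^2\lambda(K)\lambda(D) \leq \lambda(K)(\tau + \tau^2)\delta.
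\]
By Fubini and \eqref{constants}, we can therefore fix a sample of $Z$ for which
\begin{equation}\label{sample}
	2N_S\, \nu(Y_0) + \int_Y \xi\, d\nu < \e.
\end{equation}

For $y \notin Y_0$ choose an anchor $z(y) \in yF \cap Z$ in a Borel way, and put $p(y) = \pi(z(y))$. For $y \in Y_0$ put $p(y) = y$. The map $p$ is bounded, since $p(y) \in y(FK^{-1} \cup \{e\})$. We estimate $\tnu(p(\Rel_S))$ by dividing the pairs $(y,y') \in \Rel_S$ into three types.
\begin{itemize}
	\item If $y \in Y_0$, the image pair is $(y, p(y'))$. By \eqref{degree}, each $y$ starts at most $N_S$ such pairs. They contribute at most $N_S\, \nu(Y_0)$.
	\item If $y' \in Y_0$, the image pair is the reverse of one of the first type, as $S$ is symmetric. These also contribute at most $N_S\, \nu(Y_0)$.
	\item Otherwise both points have anchors, and $z(y') \in ySF \subseteq z(y)D$. Put $w = p(y)$. Then $z(y) = wg$ with $g \in K$, and $z(y') = wg'$ with $g' \in gD$. The image pair is $(w, \pi(wg'))$, so each $w$ starts at most $\xi(w)$ such pairs. They contribute at most $\int \xi\, d\nu$.
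\end{itemize}
By \eqref{sample}, the total is less than $\e$.
\end{proof}

\section{Applications}\label{applications}

\subsection{Products}

The sets $F$ below are a version of Khezeli's diamonds \cite{Khe25} and of the sets in \cite[Lemma 2.3]{Slu26}, from which we also take the convolution estimate.

\begin{proof}[Proof of Theorem \ref{products}]
Write $G = G_1 \times G_2$. If one factor is amenable, take it as $A$. It is normal, so it fixes every point of $(G/A)^2$. The action is then conservative and Theorem \ref{main} applies.

Suppose that neither factor is amenable. We verify the product-neighbourhood condition. Let $S \subseteq G$ be compact, and let $\lambda_k$ be Haar measure on $G_k$. Leptin's condition fails in $G_k$ for some compact set, and a high power of that set at least doubles the measure of every compact set. So we can choose compact symmetric identity neighbourhoods $T_k \subseteq G_k$ with $S \subseteq T_1 \times T_2$ such that $v_k(r) = \lambda_k(T_k^r)$ satisfies $v_k(r) \geq 2v_k(r-1)$ for $r \geq 1$.

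There is also a constant $\beta$ such that, for $k = 1,2$ and $r, s \geq 1$,
\[
	v_k(r+1) \leq \beta v_k(r) \qquad \text{and} \qquad v_k(r+s+1) \leq \beta v_k(r)v_k(s).
\]
The first bound holds because finitely many left translates of $T_k$ cover $T_k^2$. For the second, the convolution of the indicators of $T_k^{r+1}$ and $T_k^{s+1}$ is at least $v_k(1)$ on $T_k^{r+s}$. Integrating gives $v_k(1)v_k(r+s) \leq v_k(r+1)v_k(s+1)$. Now apply the first bound and enlarge $\beta$.

Fix $n \geq 1$ and put $M = v_1(n)v_2(1)$. For $1 \leq i \leq n$, let $r_i \geq 1$ be the largest integer with $v_1(i)v_2(r_i) \leq M$. Then $v_1(i)v_2(r_i) > M/\beta$. Let
\[
	F = \bigcup_{i=1}^n T_1^i \times T_2^{r_i}.
\]
The subsets $(T_1^i \setminus T_1^{i-1}) \times T_2^{r_i}$ of $F$ are disjoint, so $\lambda(F) \geq nM/(2\beta)$. The set $F^{-1}SF$ is covered by the rectangles $T_1^{i+j+1} \times T_2^{r_i+r_j+1}$ with $1 \leq i,j \leq n$, each of measure at most $\beta^2M^2$. Rectangles with the same value of $i+j$ are nested, so $2n$ of them suffice. Hence
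\[
	\frac{\lambda(F^{-1}SF)}{\lambda(F)^2} \leq \frac{8\beta^4}{n},
\]
and Theorem \ref{criterion} applies.
\end{proof}

\subsection{Higher rank Lie groups and $\SL(2,\QQ)$}

The remaining applications in \cite{Mel23} follow as they do there. A higher rank semisimple real Lie group $G_1$ has a closed, amenable, unimodular subgroup $A$ such that $A \cap gAg^{-1}$ is noncompact for almost every $g$ \cite[Lemma 4.1]{FMW23}. Let $G = G_1 \times G_2$, where $G_2$ is any lcscu group, possibly compact or trivial. Almost every point of $(G/A)^2$ has noncompact stabiliser, so Theorem \ref{main} gives fixed price one for $G$.

Finally, $\SL(2,\QQ)$ is an increasing union of lattices in the groups $\SL(2,\RR) \times \SL(2,\QQ_{p_1}) \times \cdots \times \SL(2,\QQ_{p_n})$, which have fixed price one by Theorem \ref{products}. Fixed price one passes to lattices, and by a result of Gaboriau to increasing unions of countable groups (see \cite[Section 5.2]{Mel23}). So $\SL(2,\QQ)$ has fixed price one.

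\end{document}
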